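# A short proof of the exotic hyperbolic gluing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chruściel and Delay showed that asymptotically hyperbolic initial data can be glued across regions that reach conformal infinity. Most of their paper is spent on triply weighted Poincaré and Korn inequalities and on the absence of Killing initial data. We replace all of this by one Hardy inequality on an interval, applied along straight segments that run from the lateral boundary to infinity. We recover the theorem for the full constraint map, in all dimensions $n\ge3$, for general regions and backgrounds, and in the original function spaces. Apart from textbook functional analysis, the only result quoted is interior elliptic regularity.

## 1. Introduction

### 1.1 Setting

Let $\overline M$ be a smooth manifold with boundary, of dimension $n\ge3$, with interior $M$ and boundary defining function $z$. Let $\mathring g=z^{-2}\tilde g$, where $\tilde g$ is a smooth metric on $\overline M$ with $|dz|_{\tilde g}=1$ on $\partial M$. Unless stated otherwise, $|\cdot|$, $\nabla$ and $dV$ refer to $\mathring g$. Put
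$$\|T\|_{C^m_\sigma}=\sup z^{-\sigma}\sum_{j\le m}|\nabla^jT|.$$

*Data* are pairs $\gamma=(K,g)$ of a symmetric 2-tensor and a Riemannian metric. The constraint map is
$$\mathcal C(\gamma)=(J,\mu)=\big(2(d\operatorname{tr}_gK-\operatorname{div}_gK),\ R(g)-|K|_g^2+(\operatorname{tr}_gK)^2-2\Lambda\big).$$
Its linearization at $\gamma$ is $P_\gamma$. The formal adjoint $P^*_\gamma$, taken with respect to $g$, acts on pairs $u=(Y,N)$ of a vector field and a function.

Fix an integer $k>n/2$. Data $\gamma$ on $M$ are *asymptotically hyperbolic* (AH) if, for some $\tau\in\mathbb R$,
$$K-\tau\mathring g\in C^{k+3}_1,\qquad g-\mathring g\in C^{k+4}_1 .$$

A *gluing region* is a connected open set $\Omega\subset M$ whose closure $\overline\Omega$ in $\overline M$ is compact and meets $\partial M$, and whose lateral boundary is smooth and transverse to $\partial M$. That is, near $\overline\Omega$ we have $\Omega=\{x>0,\ z>0\}$, where $x$ is smooth, $dx\neq0$ on $\{x=0\}$, and $dx\wedge dz\ne0$ on $\{x=z=0\}$. As in [CD], put
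$$\rho=\sqrt{x^2+z^2},\qquad \phi=x/\rho,\qquad \psi=x^az^b\rho^c,\qquad \Phi(T_1,T_2)=(\phi T_1,\phi^2T_2),$$
$$\|T\|^2_{H^m_\omega}=\sum_{j\le m}\int_\Omega\omega^2\phi^{2j}|\nabla^jT|^2\,dV .$$
We write $\|\cdot\|_\psi$ for the norm of $H^0_\psi$, and $X=H^1_\psi\times H^2_\psi$ for the space of pairs $(Y,N)$.

### 1.2 The theorems

Given data $\gamma,\hat\gamma$ and a function $\chi$, write
$$\gamma_\chi=(1-\chi)\gamma+\chi\hat\gamma,\qquad \mathcal C_\chi=(1-\chi)\mathcal C(\gamma)+\chi\,\mathcal C(\hat\gamma).$$

**Theorem 1.** *Let $\gamma$ be AH and let $\Omega$ be a gluing region. Let $\chi\in C^\infty(\overline\Omega,[0,1])$ be identically $0$ or $1$ near each point of $\{x=0\}$. Suppose*
$$0\le b<\tfrac{n+1}2,\qquad \sigma>b+\tfrac{n-1}2,\qquad a>k+\tfrac n2,\qquad c\ge -a .$$
*If $\delta=\|\hat\gamma-\gamma\|_{C^{k+3}_\sigma\times C^{k+4}_\sigma(\Omega)}$ is small enough, there is a pair*
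$$h=(h_K,h_g)=\psi^2\Phi^2P^*_{\gamma_\chi}u,\qquad u\in X,$$
*such that $\mathcal C(\gamma_\chi+h)=\mathcal C_\chi$ and*
$$\|\Phi^{-1}h\|_{H^{k+2}_{1/\psi}}\le C\|\mathcal C_\chi-\mathcal C(\gamma_\chi)\|_{H^{k+1}_{z^{-b}}\times H^k_{z^{-b}}}\le C'\delta. \tag{1}$$
*It is the only solution of this form that is small in this norm. Its extension by zero is $C^{k+1}$ on $M$, with $\|h\|_{C^{k+1}_b}\le C\delta$.*

*If $K=\hat K=0$, then $h_K=0$ and $R(g_\chi+h_g)=(1-\chi)R(g)+\chi R(\hat g)$.*

Call coordinates $y=(\theta,z)$ centred at $p\in\partial M$ *adapted* if $\tilde g=|dy|^2$ at $p$. Let $U_r=\{|y|<r,\ z>0\}$.

**Theorem 2.** *Let $\gamma$ be AH, let $\hat\gamma-\gamma\in C^{k+3}_\sigma\times C^{k+4}_\sigma$, and let $0\le b<\min(\frac{n+1}2,\sigma-\frac{n-1}2)$. Fix adapted coordinates at some $p\in\partial M$. For every small $\lambda>0$ there are $C^{k+2}$ data $\breve\gamma$ such that*
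$$\breve\gamma=\gamma\ \text{ on }U_\lambda,\qquad \breve\gamma=\hat\gamma\ \text{ outside }U_{2\lambda},\qquad \|\breve\gamma-\gamma\|_{C^{k+2}_b(U_{2\lambda})}\le C\lambda^{\sigma-b},$$
*and $\mathcal C(\breve\gamma)=\mathcal C_\chi$ for a smooth $\chi$ with values in $[0,1]$. The same holds with $\hat\gamma$ inside and $\gamma$ outside.*

*If $K=\hat K=0$, then $\breve K=0$ and $R(\breve g)$ lies between $R(g)$ and $R(\hat g)$.*

In particular, vacuum data are glued to vacuum data.

### 1.3 Previous work and what is new

Both theorems are due to Chruściel and Delay [CD]. They are the hyperbolic counterpart of the Carlotto–Schoen gluing [CS]. Theorem 1 is [CD, Theorem 3.10], and for $K=\hat K=0$ it is [CD, Theorems 3.1 and 3.3]. Theorem 2 contains [CD, Theorem 3.7], and hence its special case [CD, Theorem 1.1].

Theorem 1 corrects two points in the statements of [CD]. Those statements have $\mathcal C(\hat\gamma)-\mathcal C(\gamma)$ in the middle of (1). They also allow $b=\frac{n+1}2$, although the inequalities used to prove them exclude this value. Section 6 shows that both corrections are necessary.

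To my knowledge, the proof in [CD] is the only one so far. It establishes weighted inequalities separately near the corner $\{x=z=0\}$, on a vertical strip and on a horizontal strip. This takes about a dozen integral identities, whose boundary terms must be balanced against each other. It then excludes the kernel of $P^*$ by an asymptotic analysis, and it imports further inequalities and an inverse function theorem from [CD03].

In the asymptotically flat case, gluing was simplified by the explicit solution operators of [MT, MOT]; see [IMOT] for the general theory. Hyperbolic versions are given in [CCN] and [Ma]. They concern regions with compact closure in $M$, so they do not give the theorems above.

**The new contribution is the proof of the linear estimate, in Sections 3 and 4.** It rests on three observations.

1. Along a segment from $\{x=0\}$ to $\{z=0\}$, the function $\rho$ is comparable to a constant. So one Hardy inequality handles both faces and the corner together.
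2. In the half-space model, $u$ is controlled by integrals of $|P^*u|$ along such segments. For $N$ this comes from the one-line identity (9), which gives the whole range $b<\frac{n+1}2$.
3. The resulting estimate has no error term. Applied to a small cap at infinity, it also shows that $P^*$ has no kernel.

The argument gives explicit ranges for $a$ and $c$. It also covers $b=\frac{n-1}2$ and $b=\frac{n-3}2$, which are excluded in [CD, Corollary 5.21].

The other ideas are known. Lemma 5(a) is a cone representation formula in the style of Smith [Sm] and Reshetnyak [Re]. Recovery along curves is the theme of [IMOT]. For the use of Hardy inequalities in proving Korn inequalities, see [KO]. The adjoint of the operator $\mathcal H$ below appears in [CCN]. Section 5 is the usual scheme of Corvino and Schoen [Co, CoS, CD03], written out so that nothing is imported from those papers.

## 2. Preliminaries

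Put $\ell=z\phi=xz/\rho$, so that $\ell\approx\min(x,z)$. In coordinates on $\overline M$, any product $\omega$ of real powers of $x,z,\rho$ satisfies $|\partial^j\omega|\le C_j\ell^{-j}\omega$. The Christoffel symbols of $\mathring g$ are $z^{-1}$ times smooth functions. Hence
$$\phi^j|\nabla^j\omega|\le C_j\,\omega. \tag{2}$$
Using cutoffs $\eta(\ell/\varepsilon)$, (2) and dominated convergence, we see that $C_c^\infty(\Omega)$ is dense in each $H^m_\omega$. So these are the spaces $\mathring H^m_{\phi,\omega}$ of [CD]. Also by (2), $H^m_{1/\psi}=\psi^2H^m_\psi$.

Write $S=\frac12\mathcal L_Yg$ and $\overline T=T-(\operatorname{tr}T)g$. The map $T\mapsto\overline T$ is invertible. With all operations taken with respect to $g$, the two components of $P^*_\gamma u$ are
$$
\begin{aligned}
(P^*_\gamma u)_1&=2\,\overline{S-NK},\\
(P^*_\gamma u)_2&=\overline{\nabla^2N}-N\operatorname{Ric}+2N\big(K^2-(\operatorname{tr}K)K\big)-\mathcal L_YK+(\operatorname{div}Y)K+\operatorname{div}(KY)\,g .
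\end{aligned}\tag{3}
$$

Let $L_\gamma=\Phi P^*_\gamma$. By (3), $L_\gamma u$ is linear in $Y,\phi\nabla Y,N,\phi\nabla N,\phi^2\nabla^2N$. Its coefficients depend smoothly on $g,\phi\nabla g,\phi^2\nabla^2g,\phi K,\phi^2\nabla K$. So $L_\gamma:X\to H^0_\psi$ is bounded. Moreover, if
$$\operatorname{dev}(\gamma',\gamma):=\sum_{j\le2}\phi^j|\nabla^j(g'-g)|+\sum_{j\le1}\phi^{j+1}|\nabla^j(K'-K)|$$
is at most a small number $\varepsilon$ on the support of $u$, then
$$\|(L_{\gamma'}-L_\gamma)u\|_\psi\le C\varepsilon\|u\|_X. \tag{4}$$

**Lemma 3.** *For $u\in C_c^\infty$ we have $\|u\|_X\le C(\|L_\gamma u\|_\psi+\|u\|_\psi)$.*

*Proof.* We use the metric and connection of $g$, which give equivalent norms. For a compactly supported vector field $Z$, integration by parts gives
$$\tfrac12\int|\mathcal L_Zg|^2=\int|\nabla Z|^2+(\operatorname{div}Z)^2-\operatorname{Ric}(Z,Z).$$
Taking $Z=\psi\phi Y$ yields $\|\phi\nabla Y\|_\psi\le C(\|\phi S\|_\psi+\|Y\|_\psi)$. By (3),
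$$\phi|S|\le C(|L_\gamma u|+|u|),\qquad \phi^2|\nabla^2N|\le C(|L_\gamma u|+|u|+\phi|\nabla Y|).$$
One more integration by parts gives
$$\|\phi\nabla N\|_\psi^2\le C\|N\|_\psi\big(\|\phi^2\nabla^2N\|_\psi+\|\phi\nabla N\|_\psi\big).$$
Together these prove the lemma. ∎

The only properties of the weights used in this proof are $\phi\le1$ and (2) with $j=1$.

## 3. The estimate in hyperbolic space

In this section $y=(\theta,z)\in\mathbb R^{n-1}\times\mathbb R$, the background is $g_0=z^{-2}|dy|^2$, and $\gamma_0=(\tau g_0,g_0)$. Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|_2$ is the norm of $L^2(dy)$.

A *model domain* is a set $D=\{x>0,\ z>0\}$, where $x$ is smooth on $\mathbb R^n$ and
$$|\partial x|\le\kappa^{-1},\qquad \partial_{v_0}x\ge\kappa\qquad\text{on }D,$$
for some $\kappa>0$ and some vector $v_0=(v_0',-1)$. Define $\rho,\phi,\ell,\psi$ and $X$ on $D$ as before. Then (2) holds for $j=1$, so Lemma 3 and (4) hold on $D$ for $\gamma_0$.

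Let $V$ be the open ball about $v_0$ of radius $\frac12\min(1,\kappa^2)$. For $v\in V$ we have $\partial_vx\approx1$ and $-\partial_vz\approx1$ on $D$. All constants in this section depend on $D$ only through $\kappa$ and $v_0$. For $F\in C_c(D)$, put
$$I_vF(y)=\int_0^\infty|F(y+tv)|\,dt .$$

**Lemma 4 (Hardy).** *Let $W=x^\alpha z^\beta\rho^{c}$ with $\alpha>-\frac12>\beta$ and $c\in\mathbb R$. Then $\|W\,I_vF\|_{L^2(D)}\le C\|W\ell F\|_2$ for all $v\in V$.*

*Proof.* By Fubini's theorem it suffices to prove this on each line parallel to $v$.

Moving forward from a point of $D$, the function $x$ increases, so the line stays in $D$ until $z=0$. Moving backward, it reaches $x=0$ in finite time. So the line meets $D$ in a single segment $y_0+sTv$, $0<s<1$. On this segment
$$x\approx Ts,\qquad z\approx T(1-s),\qquad \rho\approx T,\qquad \ell\approx Ts(1-s).$$
The powers of $T$ cancel. With $I(s)=\int_s^1|F|$, it remains to show that
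$$\int_0^1s^{2\alpha}(1-s)^{2\beta}I^2\,ds\le C\int_0^1s^{2\alpha+2}(1-s)^{2\beta+2}|F|^2\,ds. \tag{5}$$
Let $G=s^{2\alpha+1}(1-s)^{2\beta+1}$. The hypotheses give $G(0)=0$ and $G'\approx s^{2\alpha}(1-s)^{2\beta}$. Since $I$ vanishes near $s=1$, we have $\int G'I^2=2\int GI|F|$. By Cauchy–Schwarz, $\int G'I^2\le4\int (G^2/G')|F|^2$, which gives (5). ∎

For a vector field $Y$ with Cartesian components $Y_i$, and a function $w$, put
$$A_{ij}=\tfrac12(\partial_iY_j+\partial_jY_i)-\tfrac1n(\partial_lY_l)\delta_{ij},\qquad (\mathcal Hw)_{ij}=\partial_i\partial_jw-\frac{\partial_zw}{z}\,\delta_{ij}.$$

**Lemma 5 (recovery along rays).** *Let $Y,w\in C_c^\infty(D)$.*

*(a) $\displaystyle|Y|\le C\int_VI_vA\,dv$.*

*(b) There are fixed $v_1,\dots,v_{n+1}\in V$ such that $\displaystyle z|\partial w|\le C\sum_jI_{v_j}(z\mathcal Hw)$.*

*Proof.* (a) Let $e=\frac1n\partial_lY_l$, and let $s_{ij}=A_{ij}+e\delta_{ij}$ be the symmetrized gradient. Direct differentiation gives
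$$\partial_j\partial_lY_i=\partial_js_{il}+\partial_ls_{ij}-\partial_is_{jl},\tag{6}$$
$$(n-2)\partial_i\partial_je+\delta_{ij}\Delta e=\partial_i\partial_lA_{lj}+\partial_j\partial_lA_{li}-\Delta A_{ij}.\tag{7}$$
The trace of (7) expresses $\Delta e$ through $\partial^2A$. As $n\ge3$, (7) then does the same for $\partial^2e$. By (6), every third derivative of $Y$ is a constant linear combination of second derivatives of $A$.

Choose $m\in C_c^\infty(V)$ with $\int m=1$. Averaging Taylor's formula over $v$ gives
$$Y(y)=-\frac12\int_0^\infty\!\!\int_Vm(v)\,v^iv^jv^l\,t^2\,(\partial_i\partial_j\partial_lY)(y+tv)\,dv\,dt. \tag{8}$$
Replace $\partial^3Y$ by its expression in $\partial^2A$, and note that
$$t^2(\partial_i\partial_jA)(y+tv)=\partial_{v^i}\partial_{v^j}[A(y+tv)].$$
Two integrations by parts in $v$ give (a).

(b) Let $v=(v',-1)\in V$, let $e_z=(0,1)$, and put $\nu=\partial_zw/z$. A dot denotes $d/dt$ along $y+tv$, so $\dot z=-1$. Then
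$$\mathcal Hw(v,v)=\ddot w-|v|^2\nu,\qquad \mathcal Hw(v,e_z)=z\dot\nu .$$
Therefore
$$\frac d{dt}\Big(w+z\dot w+\tfrac12|v|^2z^2\nu\Big)=z\,\mathcal Hw\big(v,\ v+\tfrac12|v|^2e_z\big). \tag{9}$$
Integrating over $t>0$ gives
$$\big|\,w+v'\cdot z\partial_\theta w+\tfrac12(|v'|^2-1)\,z\partial_zw\,\big|\le C\,I_v(z\mathcal Hw).$$
The $n+1$ functions $1,v'_1,\dots,v'_{n-1},|v'|^2-1$ are linearly independent on every open set. So for $n+1$ suitable choices of $v'$, the expressions on the left determine $(w,z\partial w)$ linearly. ∎

**Proposition 6.** *Let $a>-\frac12$, $b<\frac{n+1}2$ and $c\in\mathbb R$. There are $\varepsilon,C>0$ such that*
$$\|u\|_X\le C\|L_\gamma u\|_\psi$$
*whenever $u\in C_c^\infty(D)$ and $\operatorname{dev}(\gamma,\gamma_0)\le\varepsilon$ on the support of $u$.*

*Proof.* By (4) we may take $\gamma=\gamma_0$. By Lemma 3 it suffices to bound $\|u\|_\psi$. For $\gamma_0$, formula (3) reads
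$$(P^*u)_1=2\,\overline{S-\tau Ng_0},\qquad (P^*u)_2+\tau(P^*u)_1=\overline{\nabla^2N-Ng_0}.$$
The trace-free part of $S$ is $z^{-2}A$. With $w=zN$, we have $\nabla^2N-Ng_0=z^{-1}\mathcal Hw$. Put $W=\psi z^{-1-n/2}$. Since $dV=z^{-n}dy$ and $\phi\le1$,
$$\|u\|_\psi^2=\|WY\|_2^2+\|Ww\|_2^2,\qquad \|W\ell A\|_2+\|W\ell^2\mathcal Hw\|_2\le C\|L_{\gamma_0}u\|_\psi .$$
The exponent of $z$ in $W$ is $b-1-\frac n2<-\frac12$. So Lemma 4 applies to both $W$ and $W\phi$.

Lemma 5(a) and Lemma 4 give
$$\|WY\|_2\le C\|W\ell A\|_2.$$
For $w$, first use $|w|\le CI_{v_0}(\partial w)$ with the weight $W$, and then Lemma 5(b) with the weight $W\phi$:
$$\|Ww\|_2\le C\|W\ell\,\partial w\|_2=C\|W\phi\,z\partial w\|_2\le C'\|W\phi\,\ell\,z\mathcal Hw\|_2=C'\|W\ell^2\mathcal Hw\|_2 .\qquad∎$$

## 4. The estimate on a gluing region

**Proposition 7.** *Let $\gamma$ be AH and $\Omega$ a gluing region. Let $a>-\frac12$, $b<\frac{n+1}2$ and $c\in\mathbb R$. Then*
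$$\|u\|_X\le C\|L_\gamma u\|_\psi\qquad\text{for all }u\in X. \tag{10}$$

*Proof.* **Step 1: (10) holds for $u\in C_c^\infty(\Omega)$ supported near any given $p\in\overline\Omega\setminus\Omega$.** We identify $\Omega$ near $p$ with a model domain, whose defining functions we call $x_0,z_0$.

* If $z(p)=x(p)=0$, then $x$ and $z$ are part of a coordinate system. A linear change gives adapted coordinates in which $x$ is linear. Take $z_0=z$ and $x_0=x$. A vector $v_0$ exists because $dx$ and $dz$ are independent.
* If $z(p)=0<x(p)$, take adapted coordinates, $z_0=z$ and $x_0=1-z$.
* If $x(p)=0<z(p)$, take $x_0=x/|dx(p)|_g$ and $z_0=1-x_0$. Complete $z_0$ to coordinates $(\theta,z_0)$ that are $g$-orthonormal at $p$.

In each case the weights and norms of $\Omega$ are equivalent near $p$ to those of the model.

Moreover, $\operatorname{dev}(\gamma,\gamma_0)\to0$ at $p$. In the first two cases, $\gamma-\gamma_0$ and its $g_0$-covariant derivatives are $O(|y|)$ in $g_0$-norm. In the third case $g=g_0$ at $p$, and every other term of $\operatorname{dev}$ carries a factor $\phi\to0$. So Proposition 6 applies.

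**Step 2: if $u\in X$ and $P^*_\gamma u=0$, then $u=0$.** Take adapted coordinates at a point of $\overline\Omega\cap\partial M$ where $x>0$. Consider the caps
$$D_r=\{x_r>0,\ z>0\},\qquad x_r=r-z-|\theta|^2/r .$$
They are model domains with $v_0=(0,-1)$ and $\kappa=1/3$, for every $r$. For small $r$ we have $D_r\subset\Omega$, and on $D_r$ we have $x\approx1$ and $\operatorname{dev}(\gamma,\gamma_0)\le\varepsilon$.

The restriction of $u$ therefore lies in the space $X$ of $D_r$ with exponents $(0,b,0)$. Test functions are dense in that space, as in Section 2. So Proposition 6 gives $u=0$ on $D_r$.

By (3), $S=NK$, and $\nabla^2N$ is a linear expression in $\Xi=(Y,\nabla Y,N,\nabla N)$. The covariant form of (6) expresses $\nabla^2Y$ through $\nabla S$ and curvature times $Y$. Hence $\nabla\Xi=\mathcal A\,\Xi$ with continuous coefficients $\mathcal A$, and $\Xi$ is $C^1$ by repeated Sobolev embedding. Since $\Omega$ is connected, uniqueness for linear ODEs along paths gives $u=0$.

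**Step 3: patching.** If $\zeta$ is smooth on $\overline\Omega$, then $|\nabla\zeta|+|\nabla^2\zeta|\le Cz$. Hence
$$\|[L_\gamma,\zeta]u\|_\psi\le C\|u\|_*,\qquad \|u\|_*:=\big\|\ell\,(|Y|+|N|+\phi|\nabla N|)\big\|_\psi .$$
Take a finite partition of unity on $\overline\Omega$, with one member compactly supported in $\Omega$ and the others supported as in Step 1. Lemma 3, Step 1 and density give
$$\|u\|_X\le C(\|L_\gamma u\|_\psi+\|u\|_*)\qquad(u\in X). \tag{11}$$
The sets $\{\ell\ge t\}$, $t>0$, are compact in $\Omega$. So by Rellich's theorem, every bounded sequence in $X$ has a subsequence that is Cauchy for $\|\cdot\|_*$.

If (10) failed, there would be $u_j$ with $\|u_j\|_X=1$ and $\|L_\gamma u_j\|_\psi\to0$. By (11), a subsequence would converge in $X$ to a nonzero element of the kernel. This contradicts Step 2. ∎

## 5. The nonlinear equation

We use the following case of interior regularity for Douglis–Nirenberg elliptic systems ([ADN], [Mo, Chapter 6]).

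> Let $\mathsf L$ be a differential operator on a Euclidean ball $2B$, of order $1$ in $Y$ and order $2$ in $N$, with $C^{k+2}$ coefficients. Suppose its principal symbol for these orders is injective at every real $\xi\ne0$. Let $2\le q<\infty$. If $u\in H^1\times H^2$ and $\mathsf L^*\mathsf Lu=f$ weakly, then
> $$\|u\|_{W^{k+3,q}\times W^{k+4,q}(B)}\le C\big(\|f\|_{W^{k+1,q}\times W^{k,q}(2B)}+\|u\|_{H^1\times H^2(2B)}\big).\tag{12}$$
> The constant is uniform under uniform bounds on the coefficients and the ellipticity.

The symbol of (3) is triangular, with diagonal entries proportional to $\overline{\xi\otimes Y+Y\otimes\xi}$ and $N\,\overline{\xi\otimes\xi}$. It is therefore injective.

Take a Whitney cover of $\Omega$. This consists of $\tilde g$-balls $B_i$, with centres $p_i$ and radii a small fixed multiple of $\ell(p_i)$, whose doubles $2B_i\subset\Omega$ have bounded overlap. On $2B_i$ we have $\phi\approx\phi_i:=\phi(p_i)$ and $\psi\approx\psi_i:=\psi(p_i)$. The $\mathring g$-volume of $B_i$ is comparable to $\phi_i^n$. When $2B_i$ is rescaled to a fixed Euclidean ball, $\phi_i^{-2}\mathring g$, $\phi/\phi_i$ and $\psi/\psi_i$ are uniformly positive and bounded in every $C^m$.

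Fix $q\in[2,\infty)$. The rescaled $W^{m,q}$ norm is
$$[T]_{m,i}=\sum_{j\le m}\Big(\phi_i^{-n}\int_{B_i}\phi^{jq}|\nabla^jT|^q\,dV\Big)^{1/q}.$$
Define Banach spaces $\mathcal E$ and $\mathcal F$ by
$$\|h\|_{\mathcal E}^2=\sum_i\frac{\phi_i^n}{\psi_i^2}\,[\Phi^{-1}h]_{k+2,i}^2,\qquad \|(J,\mu)\|_{\mathcal F}^2=\sum_i\frac{\phi_i^n}{\psi_i^2}\big([J]_{k+1,i}+[\mu]_{k,i}\big)^2 .$$
Using $2B_i$ in place of $B_i$ gives equivalent norms. For $q=2$ these spaces are $\Phi H^{k+2}_{1/\psi}$ and $H^{k+1}_{1/\psi}\times H^k_{1/\psi}$. For larger $q$ they embed continuously in those two spaces.

Now let $a,b,c$ be as in Theorem 1. Then $\psi=z^b\phi^a\rho^{a+c}\le Cz^b\phi^a$. If $q>n$, Sobolev embedding on each $B_i$ gives
$$|\nabla^jh|\le C\psi\,\phi^{1-j-n/2}\|h\|_{\mathcal E}\le Cz^b\phi^{\,a-k-n/2}\|h\|_{\mathcal E}\qquad(j\le k+1). \tag{13}$$
So in that case the extension of $h$ by zero lies in $C^{k+1}_b(M)$.

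**Proposition 8.** *Let $\gamma,\Omega,k,a,b,c$ be as in Theorem 1. There are $\varepsilon,r,C>0$ with the following property. Suppose*
$$\|\gamma_1-\gamma\|_{C^{k+3}_0\times C^{k+4}_0}+\|\gamma_2-\gamma\|_{C^{k+2}_0}+\|f\|_{\mathcal F}\le\varepsilon .$$
*Then there is exactly one $h=\psi^2\Phi^2P^*_{\gamma_1}u$, with $u\in X$ and $\|h\|_{\mathcal E}\le r$, such that*
$$\mathcal C(\gamma_2+h)-\mathcal C(\gamma_2)=f.$$
*It satisfies $\|h\|_{\mathcal E}\le C\|f\|_{\mathcal F}$. If $K_1=K_2=0$ and the first component of $f$ vanishes, then $h_K=0$.*

*Proof.* **A right inverse.** By (4), estimate (10) holds uniformly for $L=L_{\gamma_1}$. By the Riesz representation theorem, each $f\in\mathcal F$ determines a unique $u\in X$ with
$$\int\psi^2\langle Lu,Lu'\rangle_{g_1}\,dV_{g_1}=\int\langle f,u'\rangle\,dV_{g_1}\qquad\text{for all }u'\in X,$$
and $\|u\|_X\le C\|f\|_{\mathcal F}$. Put $\mathcal Gf=\psi^2\Phi Lu$. Then $P_{\gamma_1}\mathcal Gf=f$.

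On the rescaled ball $2B_i$, the operator $\mathsf L=(\psi/\psi_i)L$ satisfies the hypotheses of (12) uniformly in $i$, and $\mathsf L^*\mathsf Lu=\psi_i^{-2}f$. Hence, with $f=(J,\mu)$ and the norms on the right taken over $2B_i$,
$$\psi_i^{-1}[\Phi^{-1}\mathcal Gf]_{k+2,i}\le C\psi_i^{-1}\big([J]_{k+1,i}+[\mu]_{k,i}\big)+C\phi_i^{-n/2}\|u\|_{X(2B_i)} .$$
Square, multiply by $\phi_i^n$ and sum over $i$. This shows that $\mathcal G:\mathcal F\to\mathcal E$ is bounded, uniformly in $\gamma_1$.

**The remainder.** Let $Q(h)=\mathcal C(\gamma_2+h)-\mathcal C(\gamma_2)-P_{\gamma_1}h$. The constant $\Lambda$ cancels here, so we may ignore it.

The scaling $(K,g)\mapsto(\phi_i^{-1}K,\phi_i^{-2}g)$ sends $(J,\mu)$ to $(\phi_iJ,\phi_i^2\mu)$. On the rescaled ball $B_i$, the scaled $(J,\mu)$ has $W^{k+1,q}\times W^{k,q}$ norm comparable to $\phi_i^2([J]_{k+1,i}+[\mu]_{k,i})$. The scaled $h$ has $W^{k+2,q}$ norm comparable to
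$$\phi_i^2[\Phi^{-1}h]_{k+2,i}\le\psi_i\phi_i^{2-n/2}\|h\|_{\mathcal E}\le C\|h\|_{\mathcal E}.$$
In particular $g_2+h_g$ is a metric when $\|h\|_{\mathcal E}$ is small.

Since $k>n/2$, the space $W^{k,q}$ of a fixed ball is an algebra. So $\mathcal C$ is a smooth map from $W^{k+2,q}$ data to $W^{k+1,q}\times W^{k,q}$. Its first two derivatives are bounded on bounded sets of data with uniformly positive metric. Applying the mean value theorem on each ball and summing, we find that $P_{\gamma_1}:\mathcal E\to\mathcal F$ is bounded and that
$$\|Q(h)-Q(h')\|_{\mathcal F}\le C(\varepsilon+r)\|h-h'\|_{\mathcal E}\qquad\text{for }\|h\|_{\mathcal E},\|h'\|_{\mathcal E}\le r .$$

**The fixed point.** Choose $r$ small, and then $\varepsilon$ small. The map $h\mapsto\mathcal G(f-Q(h))$ is then a contraction of the closed $r$-ball of $\mathcal E$. Its fixed point has the required form, solves the equation and satisfies the bound.

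Conversely, any $h\in\mathcal E$ of the stated form satisfies $h=\mathcal GP_{\gamma_1}h$, because test functions are dense in $X$. So every solution in the $r$-ball is the fixed point.

In the last case of the proposition, replacing $(h_K,Y)$ by $(-h_K,-Y)$ gives another solution. Uniqueness gives $h_K=0$. ∎

**Proof of Theorem 1.** Take $\gamma_1=\gamma_2=\gamma_\chi$ and
$$f=\mathcal C_\chi-\mathcal C(\gamma_\chi)=\chi\big(\mathcal C(\hat\gamma)-\mathcal C(\gamma)\big)-\big(\mathcal C(\gamma_\chi)-\mathcal C(\gamma)\big).$$
Then $\|f\|_{C^{k+2}_\sigma}\le C\delta$, and $f$ vanishes in a fixed neighbourhood of $\{x=0\}$. On its support, $\phi\approx1$ and $\psi\approx z^b$. Since $\sigma-b>\frac{n-1}2$, for every $q$ we get
$$\|f\|_{\mathcal F}^2\le C\delta^2\int_\Omega z^{2\sigma-2b}\,dV\le C'\delta^2 . \tag{14}$$
Proposition 8 with $q=2$ gives existence, uniqueness, (1) and the case $K=\hat K=0$. By uniqueness, Proposition 8 with $q=2n$ gives the same $h$ when $\delta$ is small. Then (13) gives the $C^{k+1}_b$ statement. ∎

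**Proof of Theorem 2.** In the half-space with background $g_0$, take
$$\Omega=\{1<|y|<2,\ z>0\},\qquad x=(|y|-1)(2-|y|).$$
Let $\chi$ be $0$ near $|y|=1$ and $1$ near $|y|=2$. Pull back $\gamma$ and $\hat\gamma$ by the $g_0$-isometry $y\mapsto\lambda y$. On $\Omega$ the pulled-back data satisfy
$$\|\gamma-\gamma_0\|_{C^{k+3}_0\times C^{k+4}_0}\le C\lambda,\qquad \|\hat\gamma-\gamma\|_{C^{k+3}_\sigma\times C^{k+4}_\sigma}\le C\lambda^\sigma .$$
Apply Proposition 8 around the smooth data $\gamma_0$, with $k+1$ in place of $k$. Take $q=2n$, $a=k+n$, $c=0$, $\gamma_1=\gamma_0$, $\gamma_2=\gamma_\chi$ and $f=\mathcal C_\chi-\mathcal C(\gamma_\chi)$.

Since $\|f\|_{C^{k+2}_\sigma}\le C\lambda^\sigma$, the computation (14) gives $\|f\|_{\mathcal F}\le C\lambda^\sigma$. For small $\lambda$ we obtain $h$ with $\mathcal C(\gamma_\chi+h)=\mathcal C_\chi$. By (13), its extension by zero satisfies $\|h\|_{C^{k+2}_b}\le C\lambda^\sigma$.

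Undoing the dilation turns $\gamma_\chi+h$ into the required $\breve\gamma$, and multiplies $C^{k+2}_b$ norms by $\lambda^{-b}$. Replacing $\chi$ by $1-\chi$ exchanges inside and outside. ∎

## 6. The two corrections are necessary

This section is not used in the proofs above. Take $\Omega$ and $\chi$ as in the proof of Theorem 2, with $g=g_0$ and $K=\hat K=0$. Here $P$ denotes the linearized scalar curvature at $g$.

**The middle term of (1) cannot be replaced by a norm of $R(\hat g)-R(g)$.** Let $\hat g$ be the pullback of $g$ by the time-$t$ flow of a vector field $Z\in C_c^\infty(\Omega)$. Then $R(\hat g)=R(g)$, so such a bound would force $h=0$, and thus $R(g_\chi)=R(g)$.

Differentiating in $t$ gives $P(\chi\mathcal L_Zg)=0$. Since also $P(\mathcal L_{\chi Z}g)=0$, we would have $P(d\chi\otimes Z+Z\otimes d\chi)=0$ for all $Z$. But the symbol of this operator on $Z$ is proportional to $(\xi\cdot\nabla\chi)(\xi\cdot Z)-|\xi|^2\,Z\cdot\nabla\chi$, which is not identically zero.

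**Theorem 1 fails for $b=\frac{n+1}2$.** Let $\hat g=g+te$, with a symmetric tensor $e\in C_c^\infty(\Omega)$. Suppose a solution $h$ exists and satisfies (1), with either middle term. Then $m=t\chi e+h_g$ satisfies
$$\sup|m|+\sum_{j\le2}\|z^{-b}\nabla^jm\|_{L^2}=O(t).$$
The function $N=1/z$ satisfies $P^*N=0$. Expanding the equation $R(g+m)-R(g)=\chi(R(\hat g)-R(g))$ gives
$$\|N(Pm-t\chi Pe)\|_{L^1}=O(t^2).$$
Let $\eta_j=\eta(j^{-1}\log z)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. Then
$$\|z^bP^*(\eta_jN)\|^2_{L^2(\Omega)}\le Cj^{-2}\int_{e^{-2j}}^{e^{-j}}\frac{dz}z\longrightarrow0 .$$
Hence $\int N\,Pm=\lim_j\int\langle P^*(\eta_jN),m\rangle=0$. Letting $t\to0$ gives $\int\chi N\,Pe=0$ for every $e$, that is, $P^*(\chi N)=0$.

But $\chi N$ vanishes on an open subset of $\Omega$ and does not vanish identically. This contradicts the unique continuation argument in Step 2 of Proposition 7.
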